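\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Om}{\Omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\wR}{\widetilde{R}}
\newcommand{\tg}{\tau_{gr}}
\newcommand{\dtext}[1]{\emph{\textbf{#1}}}

\begin{document}

\title{Lifting twistors to universal differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of L\'opez Pe\~na,
Panaite and Van Oystaeyen that a \emph{twistor} $T$ for an algebra $D$
lifts to a \emph{braided twistor} $\wT$ for the algebra $\Om D$ of
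universal differential forms, making $(\Om D)^{\wT}$ a differential
graded algebra. The lift is written as a product of copies of $T$, and
the axioms are read off from this formula. We also find that $\wT$ is an
ordinary twistor, and that the canonical map
$\Om(D^T)\to(\Om D)^{\wT}$ is an isomorphism exactly when $T$ is
bijective.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{twistor} for an algebra $(D,\mu)$ is a linear map
$T:D\ot D\to D\ot D$, subject to conditions which make $\mu\circ T$ the
multiplication of a new algebra $D^T$. Twistors and their
generalizations, \emph{braided twistors} and \emph{pseudotwistors}, were
introduced by L\'opez Pe\~na, Panaite and Van Oystaeyen in \cite{lpvo},
where they account for twisted tensor products, cocycle twists and the
Fedosov product. That paper culminates in a lifting theorem
\cite[Theorem 6.9]{lpvo}: every twistor for $D$ extends to a braided
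twistor $\wT$ for the universal forms $\Om D$, and the twisted algebra
$(\Om D)^{\wT}$ keeps the differential $d$. Our aim is to simplify the
proof of this theorem. The associativity of $\mu\circ T$ itself already
has a one-line proof \cite{pvo}, which we include and do not improve.

The proof of the lifting theorem in \cite{lpvo}, the only one we know,
has three stages. First $T$ is turned into a twisting map, which is
extended to $\Om D$ by a theorem of \v{C}ap, Schichl and Van\v{z}ura
\cite{cap}. Then a categorical correspondence
\cite[Theorem 6.6, Corollary 6.7]{lpvo} turns the extension into a map
$\wT$. The axiom $\wT_{12}\wT_{23}=\wT_{23}\wT_{12}$ is not covered by
this correspondence, and is proved by an induction in braiding notation,
through differentials and products in each of the three tensor factors.

All three stages can be replaced by one formula. To evaluate $\wT$ on
$a_0\,da_1\cdots da_p\ot b_0\,db_1\cdots db_q$, apply $T$ once to each
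pair $(a_i,b_j)$, in a fixed order. The axiom above then holds because
\emph{every factor of $\wT_{12}$ commutes with every factor of
$\wT_{23}$}. The other axioms hold because the operations of $\Om D$ are
built from inserting units and multiplying neighbours. We use nothing
beyond the standard description of $\Om D$; in particular, the case of
the theorem of \cite{cap} which is needed to state the result comes out
of the proof.

Iterating a map over tensor powers is a familiar device. The closest
precedent is the extension of a twisting map to bar complexes by Guccione
and Guccione \cite{gg}; see Shepler and Witherspoon
\cite[Section 3]{sw}, who also pass to the reduced complexes. Our Lemma
\ref{array}(i) is the twistor form of their observation that iterated
twisting is compatible with multiplications and units. Braidings on
algebras of forms are studied in \cite{baez} and \cite{ks}, and our
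uniqueness argument is of the kind used in the latter. What we add is the
use of the iterated map to prove the lifting theorem, together with two
by-products: $\wT$ is also a twistor in the ungraded sense, and for
bijective $T$ the algebra $(\Om D)^{\wT}$, shown in \cite{lpvo} to be a
quotient of $\Om(D^T)$, is isomorphic to it. For related results on
calculi under Hopf algebra twists, see \cite{mo} and \cite{sitarz}.

\section{Preliminaries}

Algebras are associative and unital, over a field $k$, unless a category
is specified. Composition is written as juxtaposition, and tensor
products of maps carry no signs. The flip is $\tau$. For graded spaces we
put $\tg(v\ot w)=(-1)^{|v||w|}w\ot v$ and $\varepsilon(v)=(-1)^{|v|}v$.
Subscripts, as in $T_{ij}$ or $\mu_{i,i+1}$, give the positions of the
tensor factors on which a map acts.

The following definitions are those of \cite{lpvo}. A \dtext{twistor} for
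an algebra $A$ is a linear map $T:A\ot A\to A\ot A$ which fixes all
tensors $1\ot a$ and $a\ot 1$ and satisfies
\begin{align}
T\mu_{23}&=\mu_{23}T_{13}T_{12},\label{t1}\\
T\mu_{12}&=\mu_{12}T_{13}T_{23},\label{t2}\\
T_{12}T_{23}&=T_{23}T_{12}.\label{t3}
\end{align}
More generally, let $(A,\mu,u)$ be an algebra in a strict monoidal
category. An endomorphism $T$ of $A\ot A$ with $T(u\ot\id)=u\ot\id$ and
$T(\id\ot u)=\id\ot u$ is a \dtext{pseudotwistor} if there are
endomorphisms $C_1,C_2$ of $A^{\ot3}$, its \dtext{companions}, such that
\begin{equation}\label{ps}
T\mu_{23}=\mu_{23}C_1T_{12},\quad
T\mu_{12}=\mu_{12}C_2T_{23},\quad
C_1T_{12}T_{23}=C_2T_{23}T_{12}.
\end{equation}
A twistor is a pseudotwistor with $C_1=C_2=T_{13}$. For a graded algebra,
a \dtext{braided (graded) twistor} is a degree-preserving pseudotwistor
which satisfies \eqref{t3} and has both companions equal to
\[
T_{13}(\tg):=(\id\ot\tg)\,T_{12}\,(\id\ot\tg).
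\]

\begin{proposition}[{\cite[Proposition 6.1]{lpvo}}]\label{assoc}
If $T$ is a pseudotwistor, then $A^T:=(A,\mu T,u)$ is an algebra.
\end{proposition}

\begin{proof}
The unit laws are clear. As in \cite{pvo}, let $W$ be the common value in
the last equation of \eqref{ps}. Then
\[
\mu T(\mu T\ot\id)=\mu\mu_{12}W=\mu\mu_{23}W=\mu T(\id\ot\mu T).\qedhere
\]
\end{proof}

\begin{remark}
This proof uses each equation of \eqref{ps} once, and none can be
dropped. Indeed, for a bijective linear $T$, any two of them can be
solved for $C_1,C_2$, because $\mu_{12}$ and $\mu_{23}$ are onto. Yet on
$k[x]$ the bijection which adds $1\ot1$ to $x\ot x^2$ and fixes the other
tensors $x^i\ot x^j$ gives a product with $x*(x*x)=x^3+1$ and
$(x*x)*x=x^3$.
\end{remark}

A \dtext{twisting map} for $A$ is a linear map $R:A\ot A\to A\ot A$ which
agrees with $\tau$ on all $1\ot a$ and $a\ot1$ and satisfies
\begin{equation}\label{tw}
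R\mu_{23}=\mu_{12}R_{23}R_{12},\qquad R\mu_{12}=\mu_{23}R_{12}R_{23}.
\end{equation}

We end with the standard model of the \dtext{universal differential
forms} on an algebra $D$, see \cite[Section 1]{cq}. One has
$\Om^pD=D\ot(D/k1)^{\ot p}$. Thus the map
\[
\pi:D^{\ot(p+1)}\to\Om^pD,\qquad
\pi(a_0\ot\dots\ot a_p)=a_0\,da_1\cdots da_p,
\]
is onto, and its kernel is spanned by the tensors with $a_i=1$ for some
$i\geq1$. For $x\in D^{\ot(p+1)}$ and $y\in D^{\ot(q+1)}$, the
differential and the product are
\begin{equation}\label{ops}
d\pi(x)=\pi(1\ot x),\qquad \pi(x)\pi(y)=\pi M(x\ot y),
\end{equation}
where $M=\sum_{i=0}^p(-1)^{p-i}\mu_{i,i+1}$ and the positions of $x\ot y$
are numbered from $0$. The coefficients in $M$ will play no role.

\section{Twistors and tensor powers}

From now on $T$ is a twistor for $D$. In a tensor power of $D$, take two
blocks of consecutive positions, $I=\{i_1<\dots<i_m\}$ and
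$J=\{j_1<\dots<j_n\}$, with $I$ entirely to the left of $J$. We multiply
out the $m\times n$ array of operators $T_{ij}$, by rows or by columns:
\begin{align}
T_{I,J}&:=(T_{i_1j_n}\cdots T_{i_1j_1})\cdots
          (T_{i_mj_n}\cdots T_{i_mj_1})\label{rows}\\
       &\phantom{:}=(T_{i_1j_n}\cdots T_{i_mj_n})\cdots
          (T_{i_1j_1}\cdots T_{i_mj_1}).\label{cols}
\end{align}
The two products agree, since factors sharing a position occur in the
same order in both, and all other pairs of factors commute. On
$D^{\ot m}\ot D^{\ot n}$, with its two evident blocks, we write $T^{m,n}$
for $T_{I,J}$. For three successive blocks $I,J,K$, grouping the rows,
respectively the columns, gives
\begin{equation}\label{split}
T_{I\cup J,K}=T_{I,K}T_{J,K},\qquad T_{I,J\cup K}=T_{I,K}T_{I,J}.
\end{equation}

\begin{lemma}\label{array}
\textup{\textbf{(i)}} If $f:D^{\ot m}\to D^{\ot m'}$ inserts $1$ in some
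position, or multiplies two neighbouring factors, then
\[
T^{m',n}(f\ot\id)=(f\ot\id)T^{m,n},\qquad
T^{n,m'}(\id\ot f)=(\id\ot f)T^{n,m}.
\]
\textup{\textbf{(ii)}} For three successive blocks,
$T_{I,J}T_{J,K}=T_{J,K}T_{I,J}$.
\end{lemma}

\begin{proof}
(i) For the first identity, move $f$ through \eqref{cols} one column at a
time. In column $j$, only the factor $T_{ij}$ at the position $i$
produced by $f$ is affected, apart from renumbering. If $f$ inserts $1$,
this factor disappears. If $f$ multiplies, it becomes $T_{ij}T_{i+1,j}$,
by \eqref{t2}. In both cases we get the corresponding column of
$T^{m,n}$. The second identity is obtained in the same way from the rows
\eqref{rows} and the axiom \eqref{t1}.

(ii) A factor $T_{ij}$ of $T_{I,J}$ commutes with a factor $T_{j'l}$ of
$T_{J,K}$: for $j=j'$ this is \eqref{t3}, and otherwise they act on
disjoint positions.
\end{proof}

\section{Twistors and universal differential forms}

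Write $\Om=\Om D$. By Lemma \ref{array}(i) for insertions, $T^{p+1,q+1}$
preserves the kernel of $\pi\ot\pi$. Hence it induces an endomorphism of
$\Om^p\ot\Om^q$, and we define $\wT:\Om\ot\Om\to\Om\ot\Om$ by
\begin{equation}\label{lift}
\wT\,(\pi\ot\pi)=(\pi\ot\pi)\,T^{p+1,q+1}.
\end{equation}

\begin{proposition}\label{key}
The map $\wT$ is a twistor for $\Om$. It extends $T$, preserves each
$\Om^p\ot\Om^q$, and commutes with $d\ot\id$ and $\id\ot d$.
\end{proposition}

\begin{proof}
We have $T^{1,1}=T$. The map $\wT$ fixes $1\ot\omega$ and $\omega\ot1$,
because $T_{ij}$ fixes any tensor with $1$ in position $i$ or $j$. By
\eqref{ops}, $d$ is induced by an insertion, so Lemma \ref{array}(i)
shows that $\wT$ commutes with $d\ot\id$ and $\id\ot d$.

Let $\Pi=\pi\ot\pi\ot\pi$ be the projection onto
$\Om^p\ot\Om^q\ot\Om^r$, and let $I,J,K$ be the three blocks of its
domain. Under $\Pi$, the operators $T_{I,J}$, $T_{I,K}$, $T_{J,K}$ induce
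$\wT_{12}$, $\wT_{13}$, $\wT_{23}$. By linearity, Lemma \ref{array}(i)
holds for $f=M$. Using \eqref{ops}, \eqref{split} and, in the last line,
Lemma \ref{array}(ii), we get
\begin{align*}
\wT\mu_{23}\Pi&=(\pi\ot\pi)(\id\ot M)\,T_{I,J\cup K}
  =\mu_{23}\Pi\,T_{I,K}T_{I,J}=\mu_{23}\wT_{13}\wT_{12}\Pi,\\
\wT\mu_{12}\Pi&=(\pi\ot\pi)(M\ot\id)\,T_{I\cup J,K}
  =\mu_{12}\Pi\,T_{I,K}T_{J,K}=\mu_{12}\wT_{13}\wT_{23}\Pi,\\
\wT_{12}\wT_{23}\Pi&=\Pi\,T_{I,J}T_{J,K}
  =\Pi\,T_{J,K}T_{I,J}=\wT_{23}\wT_{12}\Pi.
\end{align*}
As $\Pi$ is onto, these are \eqref{t1}--\eqref{t3} for $\wT$.
\end{proof}

The lifting theorem is this proposition with signs inserted. Parts (ii)
and (iii) below are \cite[Theorem 6.9]{lpvo}. Part (i), a case of the
theorem of \cite{cap}, identifies our $\wT$ with the map considered in
\cite{lpvo}.

\begin{theorem}\label{main}
Let $T$ be a twistor for an algebra $D$, and put $R=\tau T$.

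\noindent\textup{\textbf{(i)}} There is exactly one twisting map $\wR$
for $\Om D$ which extends $R$ and satisfies
\begin{equation}\label{dR}
\wR(d\ot\id)=(\varepsilon\ot d)\wR,\qquad
\wR(\id\ot d)=(d\ot\varepsilon)\wR.
\end{equation}

\noindent\textup{\textbf{(ii)}} The map $\tg\wR$ equals $\wT$, and is a
braided (graded) twistor for $\Om D$.

\noindent\textup{\textbf{(iii)}} $(\Om D)^{\wT}$, with the grading and
the differential $d$ of $\Om D$, is a differential graded algebra.
\end{theorem}

\begin{proof}
(i) Put $\wR=\tg\wT$, which is $(-1)^{pq}\tau\wT$ on $\Om^p\ot\Om^q$. It
extends $R$ and satisfies the unit conditions. On
$\Om^p\ot\Om^q\ot\Om^r$, the equations \eqref{tw} for $\wR$ are the
equations \eqref{t1} and \eqref{t2} for $\wT$, composed with
$(-1)^{p(q+r)}\tau$ and $(-1)^{(p+q)r}\tau$ respectively. On
$\Om^p\ot\Om^q$, the equations \eqref{dR} are
$\wT(d\ot\id)=(d\ot\id)\wT$ and $\wT(\id\ot d)=(\id\ot d)\wT$, composed
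with $(-1)^{(p+1)q}\tau$ and $(-1)^{p(q+1)}\tau$ respectively.

For uniqueness, let $V=D\oplus dD$. The equations \eqref{dR} determine
any such extension on $V\ot V$, and show that it maps $V\ot V$ into
itself. Since $V$ generates $\Om$, the first equation of \eqref{tw} then
determines it on $V\ot\Om$, and the second on $\Om\ot\Om$.

(ii) We have $\tg\wR=\wT$ because $\tg^2=\id$. Since $\wT$ preserves the
degree of each factor, the two flips in $\wT_{13}(\tg)$ contribute the
same sign. Hence $\wT_{13}(\tg)=\wT_{13}$, and the twistor $\wT$ is a
braided twistor.

(iii) By Proposition \ref{assoc}, $\Om^{\wT}$ is a graded algebra. The
Leibniz rule for $\Om$ reads $d\mu=\mu(d\ot\id+\varepsilon\ot d)$. As
$\wT$ commutes with both summands,
$d\mu\wT=\mu\wT(d\ot\id+\varepsilon\ot d)$, which is the Leibniz rule for
$\Om^{\wT}$.
\end{proof}

The component of $(\Om D)^{\wT}$ in degree zero is $D^T$. By the
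universal property of $\Om(D^T)$, the identity of $D^T$ therefore extends
to a map of differential graded algebras
$\Phi:\Om(D^T)\to(\Om D)^{\wT}$. In \cite{lpvo} it is observed that
$\Phi$ is onto when $T$ is bijective. Formula \eqref{lift} gives more.

\begin{corollary}
The map $\Phi$ is an isomorphism if and only if $T$ is bijective.
\end{corollary}

\begin{proof}
Since $D$ and $D^T$ have the same unit, $\Om^n(D^T)$ and $\Om^nD$ are the
same quotient of $D^{\ot(n+1)}$. Denote by $*$ the product of
$\Om^{\wT}$. For $x\in D^{\ot n}$ and $a\in D$ we have
\[
\pi(x)*da=\mu(\id\ot d)\wT(\pi(x)\ot a)=\pi T^{n,1}(x\ot a).
\]
So in degree $n$ the map $\Phi$, whose values are the products
$a_0*da_1*\dots*da_n$, is induced by
$T^{n,1}(T^{n-1,1}\ot\id)\cdots(T^{1,1}\ot\id)$. This is a product of
operators $T_{ij}$, each of which preserves $\ker\pi$. If $T$ is
bijective, then $T^{-1}$ also fixes all $1\ot a$ and $a\ot1$. Hence the
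operators $T_{ij}^{-1}$ preserve $\ker\pi$ as well, and $\Phi$ is
bijective.

Conversely, $T$ is the identity on $D\ot1$, and the map it induces on
$(D\ot D)/(D\ot1)$ is $\Phi$ in degree one. If that map is bijective, so
is $T$.
\end{proof}

\end{document}
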